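\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,dsfont}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathds R}
\newcommand{\I}{\mathds 1}
\newcommand{\Sp}{\mathds S^{d-1}}
\newcommand{\E}{\mathscr E}
\newcommand{\T}{\mathscr T}
\newcommand{\Q}{\mathscr Q}
\newcommand{\F}{\mathscr F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[Criteria for Weighted Poincar\'e Inequalities]{\bfseries Necessary and Sufficient Conditions for Weighted Poincar\'e Inequalities of Nonlocal Dirichlet Forms}
\author{Claude}
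\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu(dx)=C_Ve^{-V(x)}\,dx$ be a probability measure on $\R^d$ with $V$ locally bounded. For $0<\alpha<2$ and $\delta\ge0$, we characterize the potentials $V$ and the weights for which the form
$$\iint\frac{(f(y)-f(x))^2}{|y-x|^{d+\alpha}}e^{-\delta|y-x|}\,dy\,\mu(dx)$$
satisfies a weighted Poincar\'e inequality. For $\delta=0$ the criterion consists of explicit sums over dyadic cubes. For $\delta>0$ it consists of a dyadic condition and an inequality for a local Dirichlet form, and it is explicit on the line and for radial data.

We also find the optimal growth condition in a theorem of X.~Chen and J.~Wang, which asks $e^{-V}$ to decay at the exponential rate $\delta$. It is enough that
$$e^{-V(x)}=O\big(e^{-\delta|x|/3}|x|^{-2(d+\alpha)/3-(d-1)/2}\big),$$
and no weaker non-increasing radial bound is enough.
\medskip

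\noindent\textbf{Keywords:} Non-local Dirichlet form; weighted Poincar\'e inequality; tempered stable kernel; Carleson condition.

\medskip
\noindent\textbf{MSC 2020:} 60J46; 60J76; 26D10; 42B35.
\end{abstract}

\section{Introduction and Main Results}
\subsection{Background for Weighted Poincar\'e Inequalities of Fractional Dirichlet Forms}
Fix $d\ge1$, $\alpha\in(0,2)$ and $\delta\ge0$, and put
$$N=d+\alpha,\qquad \rho(r)=e^{-\delta r}r^{-N},\qquad \gamma(x)=c\,e^{-\delta|x|}(1+|x|)^{-N},$$
where $c$ makes $\gamma$ a probability density. Our only standing assumption is that $V$ is measurable and locally bounded, with $e^{-V}\in L^1(dx)$. Let $\mu(dx)=C_Ve^{-V(x)}\,dx$ be the normalized measure, and set
$$D(f):=D_{\alpha,V,\delta}(f,f):=\iint(f(y)-f(x))^2\rho(|x-y|)\,dy\,\mu(dx).$$
The same integral over $\{|x-y|>1\}$ is denoted by $\hat D(f)$. A \emph{weight} is a positive function $\omega\in L^1(\mu)$, and we always write $d\nu=\omega\,d\mu$. We ask when there is a constant $C$ such that
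\begin{equation}\label{P}
\int\big(f-\mu(f)\big)^2\omega\,d\mu\le CD(f),\qquad f\in C_b^\infty(\R^d).
\end{equation}
Integrability of $\omega$ is forced by \eqref{P}: test it on functions of mean one supported in either of two disjoint balls.

Mouhot, Russ and Sire \cite{MRS} obtained \eqref{P}, for some $\delta>0$ and $\omega=1+|\nabla V|^\alpha$, when $s|\nabla V|^2-\Delta V\to\infty$ for some $s<1/2$. Gressman \cite{G} weakened this hypothesis and used only jumps of length at most one. Chen and Wang replaced it by a growth condition. Their main result \cite[Theorem 1.1]{CW} says that \emph{if $\delta>0$ and, for some $\alpha_0\in(0,1)$,
\begin{equation}\label{CWcond}
\sup_{|z|\ge r}e^{-V(z)}=o\big(e^{-\delta r}r^{-d-\alpha+\alpha_0}\big),\qquad r\to\infty,
\end{equation}
then
\begin{equation}\label{W}
\int\big(f(x)-\mu(f)\big)^2\frac{e^{V(x)-\delta|x|}}{(1+|x|)^{d+\alpha}}\,\mu(dx)\le CD(f),\qquad f\in C_b^\infty(\R^d).
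\end{equation}}
Up to a constant, this is \eqref{P} with $d\nu=\gamma\,dx$. For $\delta=0$ the same holds when $\alpha_0<\alpha/2$, see \cite[Theorem 1.4]{CW}.

Further sufficient conditions appear in \cite{WW} for $\delta=0$, in \cite{CW2} for forms with only small or only large jumps, in \cite{W} through a pointwise comparison of kernels, and in \cite{CWW} through perturbations. These papers establish sharpness along particular families of potentials. For general Dirichlet forms there are also capacitary criteria of Maz'ya type, see \cite{FU}, but they involve the capacities of all compact sets. The present paper determines the best possible replacement for \eqref{CWcond}, and gives a criterion for \eqref{P} with no further assumption on $V$ or $\omega$.

\subsection{The Optimal Growth Condition for $\delta>0$: Improvement of the Work in \cite{CW}}

\begin{theorem}\label{thmA}
Let $\delta>0$, and define
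$$\phi_0(r)=e^{-\delta r/3}(1+r)^{-\beta},\qquad \beta=\frac{2(d+\alpha)}{3}+\frac{d-1}{2}.$$
\begin{itemize}
\item[(1)] If $\sup_x e^{-V(x)}/\phi_0(|x|)<\infty$, then \eqref{W} holds, even with $\hat D$ in place of $D$.
\item[(2)] Let $\phi:[0,\infty)\to(0,\infty)$ be non-increasing, with $\limsup_{r\to\infty}\phi(r)/\phi_0(r)=\infty$. Then there is a radial $V$ with $e^{-V(x)}\le\phi(|x|)$ for which \eqref{P} fails for every weight. In particular, \eqref{W} fails.
\end{itemize}
\end{theorem}

Thus the critical exponential rate is $\delta/3$. The power $\beta$ is exact, and the borderline case is included.

\subsection{Criteria for Arbitrary Potentials and Weights}
We use half-open dyadic cubes, and first fix a partition $\T$ of $\R^d$. For $\delta>0$ it consists of the unit cubes. For $\delta=0$ it consists of the unit cubes in $[-1,1)^d$ and, for each $k\ge0$, the cubes of side $2^k$ in $[-2^{k+1},2^{k+1})^d\setminus[-2^k,2^k)^d$. Let $\Q$ be the family of dyadic cubes contained in a member of $\T$. For $Q\in\Q$, let $c_Q$ be its center, let $r_Q=2\operatorname{diam}Q$, and put
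$$P(Q)=\int\rho\big(r_Q+|x-c_Q|\big)\,\mu(dx),\qquad
\tau(Q)=\frac1{|Q|}\Big(\frac1{P^*(Q)}-\frac1{P(Q)}\Big).$$
Here $P^*(Q)$ is the value of $P$ at the parent of $Q$ if $Q\notin\T$, and $P^*(Q)=P(Q)/2$ if $Q\in\T$. We will see that $\tau\ge0$. For $\delta>0$ we also put
$$q(y)=\int\gamma(y-x)\,\mu(dx),\qquad m(dy)=q(y)\,dy,\qquad \bar\nu(dy)=\nu(B(y,1))\,dy.$$

\begin{theorem}\label{thmB}
Consider the condition that, for some constant $K$,
\begin{equation}\label{C}
\sum_{Q\in\Q,\ Q\subset Q_0}\tau(Q)\,\nu(Q)^2\le K\nu(Q_0)\qquad\text{for all }Q_0\in\Q.
\end{equation}
\begin{itemize}
\item[(1)] For $\delta=0$, \eqref{P} holds if and only if \eqref{C} holds and
\begin{equation}\label{M0}
\sum_{Q\in\Q}\tau(Q)\,\mu(Q)^2<\infty.
\end{equation}
\item[(2)] For $\delta>0$, \eqref{P} holds if and only if \eqref{C} holds and, for some $C$,
\begin{equation}\label{L}
\int\big(f-m(f)\big)^2\,d\bar\nu\le C\int|\nabla f|^2\,dm,\qquad f\in C_b^\infty(\R^d).
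\end{equation}
\item[(3)] For $\delta\ge0$, the measure $d\nu=\gamma\,dx$ always satisfies \eqref{C}. Moreover, \eqref{W} holds as soon as \eqref{P} holds for some weight.
\end{itemize}
\end{theorem}

On the line and for radial data, \eqref{L} reduces to integral tests.

\begin{corollary}\label{corR}
Let $\delta>0$, and assume that $d=1$ or that $V$ and $\omega$ are radial. For $\theta\in\Sp$ put $q_\theta(r)=r^{d-1}q(r\theta)$ and $n_\theta(r)=r^{d-1}\nu(B(r\theta,1))$. Then \eqref{L} holds if and only if, for every $\theta$,
\begin{gather}
\int_1^\infty\Big(\int_r^\infty q_\theta(s)\,ds\Big)^2\frac{dr}{q_\theta(r)}<\infty,\label{R1}\\
\sup_{r>1}\int_r^\infty n_\theta(s)\,ds\int_1^r\frac{ds}{q_\theta(s)}<\infty.\label{R2}
\end{gather}
If $d=1$ or $V$ is radial, \eqref{W} is equivalent to \eqref{R1} for every $\theta$.
\end{corollary}

The measures in Theorem \ref{thmA} (2) are very small on wide annuli. For regular potentials much slower decay is allowed.

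\begin{example}
Let $\delta>0$. If $|V(x)-V(y)|\le C+\lambda|x-y|$ with $\lambda<\delta$, then $q$ is comparable to $e^{-V}$, and every bounded weight satisfies \eqref{C} by Lemma \ref{lemP} (3) below. Corollary \ref{corR} gives the following for $\omega(x)=(1+|x|)^{-\kappa}$.

(1) If $e^{-V(x)}=(1+|x|)^{-d-\varepsilon}$, then \eqref{W} holds exactly when $\varepsilon>2$. In that case \eqref{P} holds exactly when $\kappa\ge2$.

(2) If $V(x)=|x|^b$ with $0<b<1$, then \eqref{W} holds, and \eqref{P} holds exactly when $\kappa\ge2(1-b)$.
\end{example}

We next record what happens for $\omega=1$, and a simple test for \eqref{M0}.

\begin{corollary}\label{corP}
\begin{itemize}
\item[(1)] Let $\delta>0$. Then \eqref{P} holds with $\omega=1$ if and only if $m$ satisfies the classical Poincar\'e inequality $\operatorname{Var}_m(f)\le C\int|\nabla f|^2\,dm$. In that case \eqref{P} also holds with $\omega=1+e^Vq$.
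\item[(2)] Let $\delta=0$. Then \eqref{P} holds with $\omega=1$ if and only if
$$\sup_{x\in\R^d}(1+|x|)^{d+\alpha}\mu(B(x,1))<\infty.$$
\item[(3)] Let $\delta=0$. Then \eqref{W} holds if $\int e^{-2V(x)}(1+|x|)^{d+\alpha}\,dx<\infty$. The converse is true if the oscillations of $V$ on the cubes of $\T$ are uniformly bounded.
\end{itemize}
\end{corollary}

\begin{remark}
(1) Let $\delta>0$. Among weights for which $\log(\omega e^{-V})$ has uniformly bounded oscillation on unit cubes, none larger than a multiple of $e^Vq$ can satisfy \eqref{P}. This follows by keeping only the term $Q=Q_0\in\T$ in \eqref{C}.

(2) For $\delta>0$, $d\ge2$ and non-radial data, we do not turn \eqref{L} into an integral test. The obstacle is a problem about diffusions. If $V$ has Lipschitz constant less than $\delta$, Corollary \ref{corP} (1) shows that the non-local and the classical Poincar\'e inequalities for $\mu$ are equivalent. Such a test would therefore decide the classical inequality for every Lipschitz potential.

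(3) Testing conditions like \eqref{C} go back to Kerman and Sawyer \cite{KS}, and on trees to Arcozzi, Rochberg and Sawyer \cite{ARS}. The point here is to find coefficients $\tau(Q)$ that work without any doubling property of $\mu$. The proof of Theorem \ref{thmA} (1) is in the spirit of the method of paths for Markov chains \cite{DS}.
\end{remark}

Section \ref{sec2} contains comparison estimates for $D$, and Section \ref{sec3} develops the dyadic method. Theorem \ref{thmB} and its corollaries are proved in Section \ref{sec4}, and Theorem \ref{thmA} in Section \ref{sec5}. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d,\alpha,\delta,V,\omega$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Throughout, $f\in C_b^\infty(\R^d)$, $B_0=B(0,1)$ and $\hat x=x/|x|$.

\section{Comparison Estimates for Non-local Dirichlet Forms}\label{sec2}
\subsection{The Choice of the Centering Constant}
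Put $a(f)=\mu(B_0)^{-1}\int_{B_0}f\,d\mu$.

\begin{lemma}\label{lemA}
For every $V$ and $\delta\ge0$,
\begin{equation}\label{base}
\int(f-a(f))^2\gamma\,dx\lesssim\hat D(f).
\end{equation}
If \eqref{P} holds for some weight, then \eqref{W} holds and
\begin{equation}\label{center}
\mu(f)^2+\nu(f^2)\lesssim D(f)+a(f)^2.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in B_0$ and $|y|\ge2$ we have $|x-y|>1$ and $\rho(|x-y|)\gtrsim\gamma(y)$. Jensen's inequality thus bounds the integral over $\{|y|\ge2\}$ in \eqref{base}. For $|y|<2$, average the inequality
$$(f(y)-a(f))^2\le2(f(y)-f(x))^2+2(f(x)-a(f))^2$$
over $\{3<|x|<4\}$, where $dx$, $d\mu$ and $\gamma\,dx$ are comparable. This proves \eqref{base}.

Assume \eqref{P}, and let $w$ be the Lebesgue density of $\nu$. Integrating
$$(\mu(f)-a(f))^2\le2(f-\mu(f))^2+2(f-a(f))^2$$
against $\min(w,\gamma)\,dx$ gives $(\mu(f)-a(f))^2\lesssim D(f)$. With \eqref{base} this yields \eqref{W}, and with \eqref{P} it yields \eqref{center}.
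\end{proof}

\subsection{Comparison with a Local Dirichlet Form for $\delta>0$}
Let $\E(f)=\int|\nabla f|^2\,dm$. Fix a probability density $\chi\in C_c^\infty(B_0)$, and put $Sf=\chi*f$. Note that $\gamma(y)\asymp\gamma(z)$ and $q(y)\asymp q(z)$ when $|y-z|\le1+\sqrt d$.

\begin{lemma}\label{lemS}
Let $\delta>0$. For all $f$ and all $c\in\R$,
\begin{gather}
|\mu(f)-m(f)|+\big|\|f-c\|_{L^2(\mu)}-\|f-c\|_{L^2(m)}\big|\lesssim D(f)^{1/2},\label{S1}\\
\iint_{\{|y-z|\le1+\sqrt d\}}(f(y)-f(z))^2\,dz\,m(dy)\lesssim D(f),\label{S2}\\
\E(Sf)+m\big((f-Sf)^2\big)\lesssim D(f),\label{S3}\\
D(Sf)+m\big((f-Sf)^2\big)\lesssim\E(f).\label{S4}
\end{gather}
\end{lemma}

\begin{proof}
The measure $\gamma(y-x)\,dy\,\mu(dx)$ has marginals $\mu$ and $m$, and $\gamma(z)\lesssim\rho(|z|)$. This gives \eqref{S1}. For \eqref{S2}, insert the definition of $q$, bound $(f(y)-f(z))^2$ by $2(f(y)-f(x))^2+2(f(z)-f(x))^2$, and use $\gamma(y-x)\asymp\gamma(z-x)$. Since $\int\nabla\chi=0$,
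$$|\nabla Sf(y)|^2+(f-Sf)^2(y)\lesssim\int_{B(y,1)}(f(y)-f(z))^2\,dz,$$
so \eqref{S3} follows from \eqref{S2}.

The second term of \eqref{S4} is bounded using $(f(y)-f(y-z))^2\le\int_0^1|\nabla f(y-tz)|^2\,dt$ for $|z|\le1$. For the first term, put $g=Sf$. As $|\nabla g(y)|^2\lesssim\int_{B(y,1)}|\nabla f|^2\,dz$, we have
$$\sup_{B_0}|\nabla g|^2+\int|\nabla g|^2\gamma\,dy\lesssim\int|\nabla f|^2\gamma\,dy.$$
For $r>1$ and $\theta\in\Sp$, the Cauchy--Schwarz inequality gives
$$(g(r\theta)-g(\theta))^2\le\frac2\delta e^{\delta r/2}\int_1^r|\nabla g(s\theta)|^2e^{-\delta s/2}\,ds,$$
and hence
$$\int_1^\infty(g(r\theta)-g(\theta))^2\frac{e^{-\delta r}}{r^{1+\alpha}}\,dr\le\frac4{\delta^2}\int_1^\infty|\nabla g(s\theta)|^2\frac{e^{-\delta s}}{s^{1+\alpha}}\,ds.$$
Since $\int(1\wedge|y|^2)\rho(|y|)\,dy<\infty$, these estimates show that
$$\int(g(y)-g(0))^2\rho(|y|)\,dy\lesssim\int|\nabla f|^2\gamma\,dy.$$
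Apply this to $f(x+\cdot)$ and integrate against $\mu(dx)$.
\end{proof}

\section{Weighted Poincar\'e Inequalities via Dyadic Cubes}\label{sec3}
In this section $\delta\ge0$, and all cubes belong to $\Q$. Observe that $\delta r_Q$ is bounded on $\Q$. For a ball, put
$$P(B(y,r))=\int\rho(r+|x-y|)\,\mu(dx),$$
so that $P(Q)=P(B_Q)$ with $B_Q=B(c_Q,r_Q)$.

\begin{lemma}\label{lemP}
\begin{itemize}
\item[(1)] If $B=B(y,r)\subset B'=B(y',r')$, then
\begin{equation}\label{mono}
1\le P(B)/P(B')\le e^{2\delta r'}(2r'/r)^N.
\end{equation}
In particular, $P^*(Q)\le P(Q)\lesssim P^*(Q)$.
\item[(2)] For $y\in T\in\T$, we have $P(T)\asymp\gamma(y)$ if $\delta=0$, and $P(T)\asymp q(y)\gtrsim\gamma(y)$ if $\delta>0$.
\item[(3)] If $Q_0\subset T\in\T$ and $h\in L^2(Q_0)$, then
\begin{equation}\label{tele}
\sum_{Q\subset Q_0}\tau(Q)\Big(\int_Qh\,dx\Big)^2\le\frac2{P(T)}\int_{Q_0}h^2\,dx.
\end{equation}
Hence \eqref{C} holds if the Lebesgue density $w$ of $\nu$ satisfies $w\lesssim P(T)$ on each $T\in\T$.
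\end{itemize}
\end{lemma}

\begin{proof}
(1) Use $r+|x-y|\le r'+|x-y'|\le2r'+|x-y|$, and the fact that $B_Q$ lies in the ball of the parent of $Q$.

(2) If $\delta=0$, then $r_T\asymp1+|y|$ and $\mu(B_0)\rho(r_T+|c_T|+1)\le P(T)\le\rho(r_T)$. If $\delta>0$, then $\rho(r_T+|x-c_T|)\asymp\gamma(y-x)$, and $\gamma(y-x)\asymp\gamma(y)$ for $x\in B_0$.

(3) We have $(\int_Qh)^2\le|Q|\int_Qh^2$. For $y\in T$, the sum $\sum_{Q\ni y}|Q|\tau(Q)$ telescopes and is at most $2/P(T)$.
\end{proof}

Write $f_Q$ for the Lebesgue mean of $f$ on $Q$, and put $\Pi f=\sum_{T\in\T}f_T\I_T$. We first bound $D$ from below.

\begin{proposition}\label{propL}
For every bounded measurable $h$ with compact support,
$$\Big(\int(f-\Pi f)h\,dx\Big)^2\le D(f)\sum_{Q}\tau(Q)\Big(\int_Qh\,dx\Big)^2.$$
\end{proposition}

\begin{proof}
Let $\Delta_Qf=\sum_{Q'}(f_{Q'}-f_Q)\I_{Q'}$, where $Q'$ runs over the children of $Q$. These functions are orthogonal in $L^2(dx)$, and $\sum_{Q\subset Q_0}\Delta_Qf=(f-f_{Q_0})\I_{Q_0}$. So the left hand side is at most
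$$\Big(\sum_QP(Q)\|\Delta_Qf\|_2^2\Big)\Big(\sum_Q\frac{\|\Delta_Qh\|_2^2}{P(Q)}\Big).$$

(a) Put $\rho_Q(x)=\rho(r_Q+|x-c_Q|)$. Let $\pi_Q=\rho_Q$ for $Q\in\T$, and otherwise let $\pi_Q=\rho_Q-\rho_{\tilde Q}$, where $\tilde Q$ is the parent of $Q$. Then
$$\pi_Q\ge0,\qquad P(Q)=\sum_{Q_0\supset Q}\mu(\pi_{Q_0}),\qquad\sum_{Q_0\ni y}\pi_{Q_0}(x)\le\rho(|x-y|).$$
Since the mean minimizes the quadratic deviation,
\begin{align*}
\sum_QP(Q)\|\Delta_Qf\|_2^2&=\sum_{Q_0}\mu(\pi_{Q_0})\int_{Q_0}(f-f_{Q_0})^2\,dy\\
&\le\sum_{Q_0}\int\pi_{Q_0}(x)\int_{Q_0}(f(y)-f(x))^2\,dy\,\mu(dx)\le D(f).
\end{align*}

(b) Fix $T\in\T$, and let $\Q_j$ be the $j$-th generation below $T$. We have $\|\Delta_Qh\|_2^2=\sum_{Q'}|Q'|h_{Q'}^2-|Q|h_Q^2$. Summation by parts gives
$$\sum_{j<n}\sum_{Q\in\Q_j}\frac{\|\Delta_Qh\|_2^2}{P(Q)}\le\sum_{Q\subset T}\tau(Q)\Big(\int_Qh\,dx\Big)^2+\frac{\|h\|_2^2}{\min_{Q\in\Q_n}P(Q)}.$$
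As $V$ is bounded on $T$, there is $\kappa_T>0$ such that $P(Q)\ge\mu(Q)\rho(2r_Q)\ge\kappa_Tr_Q^{-\alpha}$ for $Q\subset T$. Hence the last term vanishes as $n\to\infty$. It remains to sum over $T$.
\end{proof}

The next proposition supplies smooth test functions showing that this bound loses only a constant on positive measures.

\begin{proposition}\label{propU}
Let $\sigma$ be a finite measure, let $\F\subset\Q$ be finite, and put $I=\sum_{Q\in\F}\tau(Q)\sigma(Q)^2$. There is a nonnegative $f\in C_c^\infty(\R^d)$ such that
$$\sigma(f)\ge I,\qquad D(f)+a(f)^2\lesssim I.$$
\end{proposition}

\begin{proof}
Let $2Q$ be the concentric double of $Q$. Choose smooth $\psi_Q$ with $\I_Q\le\psi_Q\le\I_{2Q}$ and $|\nabla\psi_Q|\lesssim1/r_Q$. Define
$$f=\sum_{Q\in\F}\tau(Q)\sigma(Q)\psi_Q.$$
Clearly $\sigma(f)\ge I$. Also $a(\psi_Q)\lesssim|Q|$, and $a(\psi_Q)=0$ unless $Q$ lies in one of the finitely many $T\in\T$ for which $2T$ meets $B_0$. By \eqref{tele} with $h=1$,
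$$a(f)^2\le I\sum_Q\tau(Q)a(\psi_Q)^2\lesssim I.$$
We estimate $D(f)$ in three steps.

(a) For $t>0$ let $\mathscr S_t=\{Q\in\F:P^*(Q)\le t<P(Q)\}$. We claim that the cubes $2Q$, $Q\in\mathscr S_t$, have overlap bounded in terms of $d$. This is clear for the members of $\T$. Suppose that $Q,Q'\in\mathscr S_t\setminus\T$, that $2Q$ meets $2Q'$, and that $r_{Q'}\le r_Q/8$. Then the ball of the parent of $Q'$ lies in $B_Q$, so $P^*(Q')\ge P(Q)>t$, which is impossible. Thus the sizes of two such cubes with intersecting doubles differ by a factor of at most $4$, and the claim follows.

(b) Fix $\varepsilon\in(0,1/5]$ with $\varepsilon N<\alpha\wedge(2-\alpha)$. Put $W(t)=\max(t,1/t)^\varepsilon$ and
$$u_y(s)=e^{\delta s}P(B(y,s))=\int\frac{e^{-\delta|z-y|}}{(s+|z-y|)^N}\,\mu(dz).$$
We claim that
\begin{equation}\label{bump}
\iint(\psi_Q(x)-\psi_Q(y))^2\,W\Big(\frac{P(Q)}{u_y(|x-y|)}\Big)\rho(|x-y|)\,dy\,\mu(dx)\lesssim|Q|P(Q).
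\end{equation}
Write $r=r_Q$ and $s=|x-y|$. Points of $2Q$ are within $r/2$ of $c_Q$. So wherever the integrand is nonzero, $B_Q$ and $B(y,s)$ both lie in $B(c_Q,r+2s)$, and \eqref{mono} gives
$$W\big(P(Q)/u_y(s)\big)\lesssim e^{5\varepsilon\delta s}(s/r+r/s)^{\varepsilon N}.$$
The part of \eqref{bump} with $x\in B_Q$ is therefore at most a constant times
$$\mu(B_Q)\int_0^\infty\Big(1\wedge\frac sr\Big)^2\Big(\frac sr+\frac rs\Big)^{\varepsilon N}\frac{ds}{s^{1+\alpha}}\lesssim\mu(B_Q)r^{-\alpha}\lesssim|Q|P(Q),$$
where we used $\mu(B_Q)\rho(2r)\le P(Q)$.

If $x\notin B_Q$, only $y\in2Q$ contributes, and then $s\ge r/2$. By \eqref{mono},
$$U_y(s):=\int_{\{|z-y|\ge s\}}\rho(|z-y|)\,\mu(dz)\le2^Nu_y(s)\le2^Nu_y(r/2)\lesssim P(Q).$$
Hence $W(P(Q)/u_y(s))\lesssim P(Q)^\varepsilon U_y(s)^{-\varepsilon}$. The function $U_y$ is absolutely continuous on $[r/2,\infty)$ and decreases to zero, so
$$\int_{\{|x-y|\ge r/2\}}U_y(|x-y|)^{-\varepsilon}\rho(|x-y|)\,\mu(dx)=\frac{U_y(r/2)^{1-\varepsilon}}{1-\varepsilon}\lesssim P(Q)^{1-\varepsilon}.$$
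Integration over $y\in2Q$ completes the proof of \eqref{bump}.

(c) Since $|Q|\tau(Q)=\int_{P^*(Q)}^{P(Q)}t^{-2}\,dt$, we can write
$$f=\int_0^\infty f_t\,\frac{dt}{t^2},\qquad f_t=\sum_{Q\in\mathscr S_t}\frac{\sigma(Q)}{|Q|}\psi_Q.$$
For every $u>0$ we have $\int_0^\infty W(t/u)^{-1}\,dt/t=2/\varepsilon$. By the Cauchy--Schwarz inequality and (a),
$$(f(x)-f(y))^2\lesssim\int_0^\infty\sum_{Q\in\mathscr S_t}\frac{\sigma(Q)^2}{|Q|^2}(\psi_Q(x)-\psi_Q(y))^2\,W\Big(\frac t{u_y(|x-y|)}\Big)\frac{dt}{t^3}.$$
For $Q\in\mathscr S_t$ we have $t\asymp P(Q)$. Thus \eqref{bump} yields
$$D(f)\lesssim\int_0^\infty\sum_{Q\in\mathscr S_t}\frac{\sigma(Q)^2}{|Q|}\,\frac{dt}{t^2}=I.\qedhere$$
\end{proof}

We will use the dyadic Carleson embedding theorem, see for example \cite{NTV}: \emph{if $b_Q\ge0$ and $\sum_{Q\subset Q_0}b_Q\le K\nu(Q_0)$ for all $Q_0$, then}
$$\sum_Qb_Q\Big(\frac1{\nu(Q)}\int_Qg\,d\nu\Big)^2\le4K\int g^2\,d\nu,\qquad g\in L^2(\nu).$$

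\begin{proposition}\label{propC}
The inequality \eqref{P} implies \eqref{C}. Conversely, \eqref{C} implies
\begin{equation}\label{small}
\int(f-\Pi f)^2\,d\nu\le4KD(f),\qquad\nu(T)\le K|T|P(T)\quad\text{for }T\in\T.
\end{equation}
\end{proposition}

\begin{proof}
Assume \eqref{P}. Apply Proposition \ref{propU} to $\sigma=\nu|_{Q_0}$ and a finite family of subcubes of $Q_0$. By \eqref{center},
$$I^2\le\sigma(f)^2\le\nu(Q_0)\nu(f^2)\lesssim\nu(Q_0)I,$$
which proves \eqref{C}.

Assume \eqref{C}. The term $Q=Q_0=T$ gives the second bound in \eqref{small}. Let $w$ be the Lebesgue density of $\nu$, and put $g=(f-\Pi f)\I_{\{w\le n,\,|x|\le n\}}$. Proposition \ref{propL} with $h=gw$, and the embedding theorem with $b_Q=\tau(Q)\nu(Q)^2$, give $\nu(g^2)^2\le4KD(f)\nu(g^2)$. Now let $n\to\infty$.
\end{proof}

\section{Weighted Poincar\'e Inequalities for Arbitrary Potentials and Weights}\label{sec4}
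\subsection{The General Criterion}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (3) is contained in Lemmas \ref{lemA} and \ref{lemP}. By Proposition \ref{propC}, we may assume \eqref{C} and \eqref{small} in parts (1) and (2).

(1) Let $\delta=0$. If \eqref{P} holds, Proposition \ref{propU} with $\sigma=\mu$ and \eqref{center} give $I^2\le\mu(f)^2\lesssim I$. This proves \eqref{M0}.

Conversely, assume \eqref{M0}, and subtract a constant so that $a(f)=0$. By Lemma \ref{lemP} (2) and \eqref{base},
$$\sum_{T\in\T}\frac{f_T^2}{\tau(T)}=\sum_{T\in\T}|T|P(T)f_T^2\lesssim\int f^2\gamma\,dx\lesssim D(f).$$
With \eqref{small} this gives $\nu(f^2)\lesssim D(f)$. With \eqref{M0} and the Cauchy--Schwarz inequality it gives $\mu(\Pi f)^2\lesssim D(f)$. Finally, take $h=C_Ve^{-V}\I_{B(0,n)}$ in Proposition \ref{propL} and let $n\to\infty$, to get $(\mu(f)-\mu(\Pi f))^2\lesssim D(f)$. Thus $\nu(f^2)+\mu(f)^2\lesssim D(f)$, and \eqref{P} follows.

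(2) Let $\delta>0$. By \eqref{small}, $\nu(T)\lesssim q(y)$ for $y\in T\in\T$, and so $\bar\nu\lesssim m$. For $x\in T$,
$$\int_{B(x,1)}(f_T-f(z))^2\,dz\le\int_T\int_{\{|z-y|\le1+\sqrt d\}}(f(y)-f(z))^2\,dz\,dy.$$
Therefore \eqref{small} and \eqref{S2} give
$$\iint_{\{|x-z|<1\}}(f(x)-f(z))^2\,dz\,\nu(dx)\lesssim D(f).$$
The measure in this integral has marginals $|B_0|\nu$ and $\bar\nu$. Together with \eqref{S1} and the finiteness of $\nu$, this shows that \eqref{P} is equivalent to
\begin{equation}\label{star}
\|f\|_*^2\lesssim D(f),\qquad\text{where }\|f\|_*:=\|f-m(f)\|_{L^2(\bar\nu)}.
\end{equation}
Since $\bar\nu\lesssim m$, we have $\|f\|_*^2\lesssim\|Sf\|_*^2+m((f-Sf)^2)$. If \eqref{L} holds, apply it to $Sf$ and use \eqref{S3} to obtain \eqref{star}. If \eqref{star} holds, apply it to $Sf$ and use \eqref{S4} to obtain \eqref{L}.
\end{proof}

\subsection{Explicit Forms of the Criterion}
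Recall Muckenhoupt's theorem \cite{M}: \emph{condition \eqref{R2} implies that, for some $C$ and all $h\ge0$,}
$$\int_1^\infty\Big(\int_1^rh(s)\,ds\Big)^2n_\theta(r)\,dr\le C\int_1^\infty h^2q_\theta\,dr.$$

\begin{proof}[Proof of Corollary \ref{corR}]
There are at most two distinct pairs $(q_\theta,n_\theta)$, so all bounds are uniform in $\theta$. Put $M_\theta(r)=\int_r^\infty q_\theta(s)\,ds$.

Assume \eqref{R1} and \eqref{R2}, and subtract a constant so that $\int_{B_0}f\,dx=0$. The Poincar\'e and trace inequalities on the unit ball give
$$\int_{B_0}f^2\,dx+\int_{\Sp}f^2\,d\theta\lesssim\E(f).$$
For $r>1$ write $f(r\theta)=f(\theta)+\int_1^r\partial_sf(s\theta)\,ds$. Muckenhoupt's theorem gives $\bar\nu(f^2)\lesssim\E(f)$. Moreover,
$$m(f)=\int_{B_0}f\,dm+\int_{\Sp}\Big(f(\theta)M_\theta(1)+\int_1^\infty\partial_sf(s\theta)M_\theta(s)\,ds\Big)d\theta,$$
so $m(f)^2\lesssim\E(f)$ by \eqref{R1} and the Cauchy--Schwarz inequality. This proves \eqref{L}.

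Conversely, assume \eqref{L}. Given $h\in C_c^\infty(1,\infty)$, let $f=0$ on $B_0$ and $f(x)=\int_1^{|x|}h(s)\,ds$ elsewhere. If $d=1$, use this formula on one half-line and put $f=0$ on the other. Keeping only $B_0$ on the left of \eqref{L} gives $m(f)^2\lesssim\E(f)$, and then $\bar\nu(f^2)\lesssim\E(f)$. That is,
$$\Big(\int_1^\infty hM_\theta\,dr\Big)^2+\int_1^\infty\Big(\int_1^rh\,ds\Big)^2n_\theta\,dr\lesssim\int_1^\infty h^2q_\theta\,dr.$$
By approximation this holds for bounded $h$ with bounded support. The choices $h=\I_{(1,r)}M_\theta/q_\theta$ and $h=\I_{(1,r)}/q_\theta$ yield \eqref{R1} and \eqref{R2}.

Finally, if $d\nu=\gamma\,dx$, then $n_\theta(r)\asymp e^{-\delta r}r^{-1-\alpha}\lesssim q_\theta(r)$ for $r\ge1$. So \eqref{R2} holds, and the last assertion follows from Theorem \ref{thmB}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corP}]
(1) By \eqref{S1}, the inequalities \eqref{P} for $\nu=\mu$ and for $\nu=m$ are equivalent. For $\nu=m$, Lemma \ref{lemP} gives \eqref{C}, and $\bar\nu\asymp m$. Now apply Theorem \ref{thmB} (2).

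(2) If $\mu(B(y,1))\lesssim\gamma(y)$, then \eqref{base} gives
$$\int(f-a(f))^2\,d\mu\lesssim D(f)+\int(f(y)-a(f))^2\mu(B(y,1))\,dy\lesssim D(f),$$
which implies the Poincar\'e inequality.

Conversely, assume that inequality. Fix a smooth $\psi$ with $\I_{B_0}\le\psi\le\I_{B(0,2)}$, and note that $\int(\psi(y)-\psi(z))^2|y-z|^{-N}\,dy\lesssim\gamma(z)$. For $L\ge1$ put
$$k(x)=L^{-d}\gamma(x/L),\qquad v(x)=\mu(B(x,L)),\qquad f_x=\psi((\cdot-x)/L).$$
By scaling, uniformly in $L$ and $x$,
$$D(f_x)\lesssim L^{-\alpha}\int\gamma((z-x)/L)\,\mu(dz)\asymp L^{-\alpha}(k*v)(x).$$
For large $|x|$ we have $\mu(B(x,2L))\le1/2$, and then $\operatorname{Var}_\mu(f_x)\ge v(x)/2$. Consequently
$$v\le C_1L^{-\alpha}\,k*v+C_Lk\qquad\text{on }\R^d,$$
with $C_1$ independent of $L$. Splitting the convolution according to which argument is larger gives $\gamma*\gamma\le C_2\gamma$ with $C_2\ge1$, and so $k*k\le C_2k$. Choose $L$ with $C_1C_2L^{-\alpha}\le1/2$. Since $v\le1$ and $\int k\,dx=1$, iteration yields $v\le2C_Lk$, as required.

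(3) By Theorem \ref{thmB}, \eqref{W} is equivalent to \eqref{M0}. By \eqref{tele}, the sum in \eqref{M0} is at most a constant times $\int e^{-2V}\gamma^{-1}\,dx$. Under the oscillation assumption, $\tau(T)\mu(T)^2\asymp\int_Te^{-2V}\gamma^{-1}\,dx$ for $T\in\T$, which gives the converse.
\end{proof}

\section{The Optimal Growth Condition for $D_{\alpha,V,\delta}$ with $\delta>0$}\label{sec5}
Both parts of Theorem \ref{thmA} use the identity
\begin{equation}\label{cos}
|x-y|-(|x|-|y|)=\frac{|x||y||\hat x-\hat y|^2}{|x-y|+|x|-|y|},\qquad|x|>|y|>0.
\end{equation}

\subsection{Sufficiency of the Growth Condition}
Assume that $e^{-V(x)}\lesssim\phi_0(|x|)$, and put $\Phi(x)=(1+|x|)^{d-1}\phi_0(|x|)$. Then $\mu(\{z:|z|\ge|x|\})\lesssim\Phi(x)$. So for every Borel set $G$,
\begin{equation}\label{mass}
\mu(G)^2\le2\int_G\mu(\{z:|z|\ge|x|\})\,\mu(dx)\lesssim\int_G\Phi\,d\mu.
\end{equation}

Let $\eta=1/100$. Fix $R_0\ge\eta^{-2}$ such that $1+\frac N{3\delta}\log R\le R/50$ for $R\ge R_0$. Partition $\Sp$ into finitely many Borel sets $\Theta$ of positive measure and diameter at most $\eta$. Then $\{|x|\ge R_0\}$ is the disjoint union of the \emph{blocks}
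$$G=\{x:R\le|x|<(1+\eta)R,\ \hat x\in\Theta\},\qquad R=(1+\eta)^nR_0,\quad n\ge0.$$
We call $R$ the radius of $G$. Note that
\begin{equation}\label{crude}
\mu(G)+\sup_G\Phi\lesssim e^{-\delta R/4},\qquad\inf_G\Phi\gtrsim e^{-2\delta R/5}.
\end{equation}
Put
$$a_G=\frac1{\mu(G)}\int_Gf\,d\mu,\qquad Y_G=\{y:|y|\ge2R/3,\ \operatorname{dist}(\hat y,\Theta)\le\eta\}.$$
The next lemma compares $f(x)$ with the values of $f$ near $2x/3$. It is the source of both exponents in $\phi_0$.

\begin{lemma}\label{lemT}
Suppose that $\hat D(f)\le1$. For every block $G$ of radius $R$, every $c\in\R$ and every $h\in[0,R/50]$,
$$\int_G(f-c)^2\Phi\,d\mu+\mu(G)^2(a_G-c)^2\lesssim e^{-\delta h}+e^{\delta h}\int_{Y_G}(f-c)^2\gamma\,dy.$$
\end{lemma}

\begin{proof}
Put $b=h+\frac N{3\delta}\log R$ and
$$A=\Big\{(x,y):x\in G,\ \ 0\le|y|-\tfrac23|x|-b\le1,\ \ |\hat x-\hat y|\le R^{-1/2}\Big\}.$$
For fixed $x\in G$, the section of $A$ has volume $\asymp R^{(d-1)/2}$. For fixed $y$, it has volume $\lesssim R^{(d-1)/2}$. On $A$ we have $y\in Y_G$ and $|x|-|y|\ge R/4>1$. By \eqref{cos}, $|x-y|$ exceeds $|x|-|y|$ by at most an absolute constant. The value of $\beta$ then gives, on $A$,
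\begin{align*}
\rho(|x-y|)&\gtrsim e^{\delta h}e^{-\delta|x|/3}R^{-2N/3}\asymp e^{\delta h}\Phi(x)R^{-(d-1)/2},\\
\gamma(y)&\gtrsim e^{-\delta h}e^{-2\delta|x|/3}R^{-4N/3}\gtrsim e^{-\delta h}\Phi(x)e^{-V(x)}.
\end{align*}
Therefore
\begin{align*}
\int_G(f-c)^2\Phi\,d\mu&\lesssim R^{-\frac{d-1}2}\iint_A\big[(f(x)-f(y))^2+(f(y)-c)^2\big]\Phi(x)\,dy\,\mu(dx)\\
&\lesssim e^{-\delta h}\hat D(f)+e^{\delta h}\int_{Y_G}(f-c)^2\gamma\,dy.
\end{align*}

For the other term, take a unit ball $B$ at distance $2$ from $G$. Since $\operatorname{diam}G\le3\eta R$,
$$\int_G(f-a_G)^2\,d\mu\le\frac1{|B|}\int_B\int_G(f(x)-f(y))^2\,\mu(dx)\,dy\lesssim\frac1{\rho(3\eta R+4)}\lesssim e^{\delta R/20}.$$
Hence, by \eqref{mass} and \eqref{crude},
$$\mu(G)^2(a_G-c)^2\lesssim\int_G(a_G-c)^2\Phi\,d\mu\lesssim e^{-\delta R/5}+\int_G(f-c)^2\Phi\,d\mu.$$
This completes the proof, because $h\le R/5$.
\end{proof}

With $h=0$ the lemma gives a bounded contribution from each block, which cannot be summed. The gain comes from the fact that a block of large mass strengthens the form at all later blocks in its direction.

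\begin{proof}[Proof of Theorem \ref{thmA} (1)]
By \eqref{base}, it suffices to show that $|\mu(f)|\lesssim1$ when $a(f)=0$ and $\hat D(f)\le1$. For such $f$ we have $\int f^2\gamma\,dx\lesssim1$, and so $\int_{B(0,R_0)}|f|\,d\mu\lesssim1$. It remains to prove that $\sum_G\mu(G)|a_G|\lesssim1$. Lemma \ref{lemT} with $c=h=0$ gives
\begin{equation}\label{each}
\int_Gf^2\Phi\,d\mu\lesssim1,\qquad\mu(G)|a_G|\lesssim1.
\end{equation}

Call a block of radius $R$ \emph{heavy} if $\mu(G)\ge e^{-\delta R/2}$. For any other block, \eqref{each} and \eqref{crude} give
$$\mu(G)^2a_G^2\le\mu(G)\int_Gf^2\,d\mu\lesssim e^{-\delta R/10}.$$
So these blocks make a bounded total contribution.

Fix an integer $n_0$ with $(1+\eta)^{n_0}\ge10$. Divide the heavy blocks into finitely many classes according to $\Theta$ and the residue of $n$ modulo $n_0$, and order each class by radius. The first block of each class is covered by \eqref{each}. Let $G$ be any other heavy block, of radius $R$, and let $G'$ be its predecessor, of radius $R'\le R/10$. For $x\in G'$ and $y\in Y_G$,
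$$1<|x-y|\le|y|-|x|+|x||\hat x-\hat y|\le|y|-\tfrac9{10}R'.$$
As $G'$ is heavy, it follows that $\mu(G')\rho(|x-y|)\gtrsim e^{2\delta R'/5}\gamma(y)$. By Jensen's inequality,
$$\int_{Y_G}(f-a_{G'})^2\gamma\,dy\le\int_{Y_G}\int_{G'}(f(y)-f(x))^2\frac{\gamma(y)}{\mu(G')}\,\mu(dx)\,dy\lesssim e^{-2\delta R'/5}.$$
Now Lemma \ref{lemT} with $c=a_{G'}$ and $h=R'/5$ yields $\mu(G)|a_G-a_{G'}|\lesssim e^{-\delta R'/10}$. Also, by \eqref{each} and \eqref{crude},
$$\mu(G)|a_{G'}|\lesssim\mu(G)/\mu(G')\lesssim e^{-\delta R/4+\delta R'/2}\le e^{-2\delta R'}.$$
Thus $\mu(G)|a_G|\lesssim e^{-\delta R'/10}$. Each radius $R'$ occurs at most once in a class, so these terms have a bounded sum.
\end{proof}

\subsection{Sharpness of the Growth Condition}

\begin{proof}[Proof of Theorem \ref{thmA} (2)]
Let $p_0(x)=\min(\phi(|x|),e^{-2\delta|x|})$ and $R_0=1$. Given $p_0,\dots,p_{n-1}$ and $R_{n-1}$, put
$$L_n=n+\int e^{\delta|x|}(1+|x|)^N\sum_{j<n}p_j(x)\,dx<\infty.$$
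By the assumption on $\phi$, there are arbitrarily large $R_n>R_{n-1}+1$ with $L_n\phi_0(R_n)\le\phi(R_n)$. Choose one so large that
$$p_n:=L_n\phi_0(R_n)\I_{\{R_n-1<|x|<R_n\}}\quad\text{satisfies}\quad\int p_n\,dx\le2^{-n}\inf_{|y|\le R_{n-1}}\gamma(y).$$
Define $e^{-V}=\frac12\sum_{n\ge0}p_n$. Then $V$ is radial and locally bounded, $e^{-V}$ is integrable, and $e^{-V(x)}\le\phi(|x|)$. By Theorem \ref{thmB} (3) and Corollary \ref{corR}, it suffices to show that \eqref{R1} fails.

Take $n$ large; the constants below do not depend on $n$. Write
$$R=R_n,\qquad r=\frac23R+\frac N{3\delta}\log R,\qquad\kappa=e^{-2\delta R/3}R^{-4N/3}\asymp\phi_0(R)^2R^{d-1}.$$
Let $r\le|y|\le r+1$, so that $\gamma(y)\asymp\kappa$. Since $\gamma(y-x)\le\gamma(y)e^{\delta|x|}(1+|x|)^N$, we have $\sum_{j<n}p_j*\gamma(y)\le L_n\gamma(y)$. The bound on the masses gives $\sum_{j>n}p_j*\gamma(y)\lesssim\gamma(y)$.

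For $x$ in the support of $p_n$ we have $|x-y|\asymp R$. By \eqref{cos}, also $|x-y|\ge R-r-2+r|\hat x-\hat y|^2/2$. Hence
\begin{align*}
p_n*\gamma(y)&\lesssim L_n\phi_0(R)e^{-\delta(R-r)}R^{d-1-N}\int_{\Sp}e^{-\delta r|\theta-\hat y|^2/2}\,d\theta\\
&\lesssim L_n\phi_0(R)e^{-\delta R/3}R^{(d-1)/2-2N/3}\asymp L_n\kappa.
\end{align*}
Altogether, $q_\theta(s)\lesssim L_n\kappa R^{d-1}$ for $s\in[r,r+1]$. For these $s$, the symmetry of $\gamma$ gives
$$\int_s^\infty q_\theta(t)\,dt\asymp m(\{|y|>s\})\ge\tfrac12\mu(\{|x|>s\})\gtrsim L_n\phi_0(R)R^{d-1}.$$
So the interval $[r,r+1]$ contributes to the integral in \eqref{R1} at least a constant times
$$\frac{L_n^2\phi_0(R)^2R^{2(d-1)}}{L_n\kappa R^{d-1}}\asymp L_n\ge n.$$
Letting $n\to\infty$, we see that the integral diverges.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} Arcozzi, N., Rochberg, R. and Sawyer, E.: Carleson measures for analytic Besov spaces, \emph{Rev. Mat. Iberoamericana} \textbf{18} (2002), 443--510.

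\bibitem{CWW} Chen, X., Wang, F.-Y. and Wang, J.: Perturbations of functional inequalities for L\'evy type Dirichlet forms, arXiv:1303.7349.

\bibitem{CW} Chen, X. and Wang, J.: Weighted Poincar\'e inequalities for nonlocal Dirichlet forms, arXiv:1207.7140. Statements are quoted from this version. The later version in \emph{J. Theoret. Probab.} \textbf{30} (2017) was not consulted.

\bibitem{CW2} Chen, X. and Wang, J.: Functional inequalities for nonlocal Dirichlet forms with finite range jumps or large jumps, \emph{Stochastic Process. Appl.} \textbf{124} (2014), 123--153.

\bibitem{DS} Diaconis, P. and Stroock, D.: Geometric bounds for eigenvalues of Markov chains, \emph{Ann. Appl. Probab.} \textbf{1} (1991), 36--61.

\bibitem{FU} Fukushima, M. and Uemura, T.: Capacitary bounds of measures and ultracontractivity of time changed processes, \emph{J. Math. Pures Appl.} \textbf{82} (2003), 553--572.

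\bibitem{G} Gressman, P.T.: Fractional Poincar\'e and logarithmic Sobolev inequalities for measure spaces, arXiv:1205.5773.

\bibitem{KS} Kerman, R. and Sawyer, E.: The trace inequality and eigenvalue estimates for Schr\"odinger operators, \emph{Ann. Inst. Fourier} \textbf{36} (1986), 207--228.

\bibitem{MRS} Mouhot, C., Russ, E. and Sire, Y.: Fractional Poincar\'e inequalities for general measures, \emph{J. Math. Pures Appl.} \textbf{95} (2011), 72--84.

\bibitem{M} Muckenhoupt, B.: Hardy's inequality with weights, \emph{Studia Math.} \textbf{44} (1972), 31--38.

\bibitem{NTV} Nazarov, F., Treil, S. and Volberg, A.: The Bellman functions and two-weight inequalities for Haar multipliers, \emph{J. Amer. Math. Soc.} \textbf{12} (1999), 909--928.

\bibitem{WW} Wang, F.-Y. and Wang, J.: Functional inequalities for stable-like Dirichlet forms, \emph{J. Theoret. Probab.} \textbf{28} (2015), 423--448.

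\bibitem{W} Wang, J.: A simple approach to functional inequalities for non-local Dirichlet forms, arXiv:1306.2854.

\end{thebibliography}
\end{document}
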